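\documentclass[12pt]{amsart}
\title{Arithmetic boundedness and model-complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\XF}{\mathrm{XF}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
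\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A variety $V$ in characteristic zero is excludable if the theory of fields in which $V$ has no point has a model companion. Szachniewicz and Ye showed that a geometric boundedness condition is sufficient. We give a necessary and sufficient condition, which involves only maps from curves. It applies to every $V$ without rational curves, and more generally whenever no rationally connected variety maps to $V$ over a field in which $V$ has no point.

As applications, we determine the excludable curves, the excludable subvarieties of abelian varieties, and the excludable minimal surfaces of general type with $c_1^2>c_2$. We also show that non-split Severi--Brauer varieties are never excludable.
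\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a quasi-projective variety over a field $k_0$ of characteristic zero, with $V(k_0)=\varnothing$. One can try to enlarge $k_0$ as far as possible without creating a point on $V$. To make this precise, write $T_V$ for the theory of those extensions $k$ of $k_0$ which \emph{avoid} $V$, meaning that $V(k)=\varnothing$. A model $K$ of $T_V$ is existentially closed exactly when it has the following two properties:
\begin{itemize}
\item[$(\mathrm{I}_V)$] $V$ has a point in each finite extension of $K$ other than $K$ itself;
\item[$(\mathrm{II}_V)$] each geometrically integral $K$-variety whose $K$-points are not Zariski dense has a rational map to $V$ over $K$.
\end{itemize}
If these fields form an elementary class, then $V$ is called \emph{excludable}. Their theory is then the model companion of $T_V$, and it is denoted by $V\XF$.

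Johnson and Ye \cite{JY} proved that curves of genus at least two are excludable, and so obtained infinite model-complete fields that are not large. Szachniewicz and Ye extended the existence theorem to higher dimensions.

\begin{theorem}[{\cite[Theorem 6.5]{SY}}]\label{thm:SY}
Suppose that $V=\widetilde V\setminus V_0$, where $\widetilde V$ is projective, geometrically integral, geometrically pure, and geometrically bounded modulo the closed subscheme $V_0$. Then $V$ is excludable.
\end{theorem}

Here purity means that $\widetilde V$ has no rational curves over $\overline{k_0}$. Boundedness means that the morphisms to $\widetilde V$ from a normal projective variety, with image not contained in $V_0$, form a scheme of finite type. It is remarked in \cite[Remark 6.6]{SY} that purity can be omitted. As far as we know, this is the most general existence theorem so far, and it is the one used in the recent paper \cite{Ye}. We know of no earlier necessary condition in characteristic zero. The following problems are raised in \cite[Questions 1.2, 1.7 and 8.3(2)]{SY}.

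\begin{question}\label{q:SY}
Which varieties are excludable? Is there a variety in characteristic zero which is not? Must an excludable variety be groupless, or rigid in some other sense?
\end{question}

We replace the hypothesis of Theorem~\ref{thm:SY} by a weaker one, which is also necessary.

\begin{main-theorem}[Theorems~\ref{thm:main} and~\ref{thm:groupless}]
Let $V$ be an arithmetically pure quasi-projective variety over $k_0$ with $V(k_0)=\varnothing$. Then $V$ is excludable if and only if it is arithmetically bounded. In that case $V$ is arithmetically groupless.
\end{main-theorem}

The three notions in the statement are variants of the usual ones, in which only fields avoiding $V$ are taken into account. Fix a projective embedding of $V$. We call $V$:
\begin{itemize}
\item \emph{arithmetically pure} if, over a field avoiding $V$, no rationally connected variety has a rational map to $V$;
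\item \emph{arithmetically groupless} if, over a field avoiding $V$, no torsor under an abelian variety has a rational map to $V$;
\item \emph{arithmetically bounded} if for every $g\geq 2$ there is a number $d(g)$ with the following property. Whenever a curve of genus $g$ over a field avoiding $V$ has a rational map to $V$, it has one of degree at most $d(g)$ over some extension that still avoids $V$.
\end{itemize}
A variety without rational curves is arithmetically pure. The varieties of Theorem~\ref{thm:SY} are arithmetically pure and arithmetically bounded, even if $\widetilde V$ is not assumed to be pure or irreducible (Lemma~\ref{lem:uniform}). Note that arithmetic boundedness asks for only one map of small degree, and allows other maps from the same curve to have arbitrarily large degree.

For several classes of varieties we obtain an explicit answer.

\begin{corollary}[Theorem~\ref{thm:abelian}, Corollaries~\ref{cor:curves} and~\ref{cor:bogomolov}]\label{cor:intro}
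Assume that $V(k_0)=\varnothing$.
\begin{enumerate}
\item If $V$ is geometrically integral of dimension one, then it is excludable if and only if its geometric genus is at least two.
\item If $V_{\overline{k_0}}$ has a quasi-finite morphism to an abelian variety, then $V$ is excludable if and only if it is arithmetically groupless.
\item If $V$ is a minimal smooth projective surface of general type with $c_1^2>c_2$, then it is excludable if and only if it has a point over the field of definition of each curve of geometric genus at most one on $V_{\overline{k_0}}$.
\end{enumerate}
\end{corollary}

Part (2) covers all subvarieties of abelian varieties, and so completes \cite[Corollary 1.4]{SY}, which treats general complete intersections of high degree and codimension. The arithmetic nature of these conditions cannot be avoided: Example~\ref{ex:forms} gives two forms of one surface over $\QQ$, both without rational points, of which exactly one is excludable. That surface is not groupless. Thus excludability does not imply grouplessness in the geometric sense, although for arithmetically pure varieties it does in the arithmetic sense.

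The purity assumption cannot be deleted from the Main Theorem, because conics are arithmetically bounded but not excludable. It may be a consequence of excludability, in which case the excludable varieties would be exactly those that are arithmetically pure and arithmetically bounded. We have not proved this in general. We do prove it for projective curves and for projective surfaces that are not geometrically rational, and we show that non-split Severi--Brauer varieties of any dimension are not excludable (Theorem~\ref{thm:brauer}).

The proofs in \cite{JY,SY} bound the degree of a given map $X\dashrightarrow V$ by restricting it to a curve in $X$. This does not work under our hypothesis, since the map of small degree on the curve may be unrelated to the given one. Instead we have to extend maps from a generic curve. Problems of this kind were studied by Graber, Harris, Mazur and Starr \cite{GHMS}. They ask in their Question 7.1 whether every section of a family over a very general, sufficiently positive curve lies in a pseudosection; special cases are treated in \cite{Fak,Qu}. Theorem~\ref{thm:extension} is the statement of this type that we need, and we prove it directly.

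The paper has the following structure. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:rational} collects consequences of bend-and-break. The extension theorem is proved in Section~\ref{sec:sections}, and the criterion for excludability in Section~\ref{sec:companion}. Sections~\ref{sec:abelian} and~\ref{sec:brauer} treat the obstructions that come from abelian varieties and from Brauer classes. Section~\ref{sec:remarks} contains examples and open questions.

\section{Existential closedness and boundedness}\label{sec:prelim}

All fields have characteristic zero, and we use the language of rings with constants for $k_0$. A \emph{variety} is a reduced quasi-projective scheme over a field, not necessarily irreducible. Unless it is given as a subvariety, a \emph{curve} is smooth, projective and geometrically integral. Rational connectedness and uniruledness refer to a projective model over the algebraic closure. Rationally connected varieties are geometrically integral, and a point is not uniruled.

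An integral $k$-variety $X$ \emph{maps to} $V$ if $V(k(X))\neq\varnothing$, that is, if there is a rational map $X\dashrightarrow V_k$. For $V\subset\PP^N$, the \emph{degree} of a rational map $f$ from a curve $C$ to $V$ is $\deg f^*\cO(1)$, computed for the extension $C\to\PP^N$. A point of $X$ with values in an extension of $k$ is \emph{generic over} $k$ if it lies above the generic point of $X$.

Whenever we discuss excludability, we assume that $V(k_0)=\varnothing$. The description of existentially closed models by $(\mathrm{I}_V)$ and $(\mathrm{II}_V)$ is proved in \cite[Section 2]{JY} and \cite[Section 2]{SY}. The argument uses no property of $V$, so it applies to every variety. We use the following standard facts freely.

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item The condition $(\mathrm{I}_V)$ is first-order. Every model of $T_V$ embeds in an existentially closed one. If $V$ is excludable, then $V\XF$ is model-complete.
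\item If $k$ avoids $V$ and $X$ maps to $V$, then $X(k)$ is not dense, because the domain of the map has no $k$-point.
\item If $K\preceq K'$, if $X$ is geometrically integral over $K$, and if $X_{K'}$ maps to $V$, then so does $X$. Indeed, the existence of a map given by polynomials of a fixed degree is first-order.
\item Let $V$ be projective, and let $k$ avoid $V$. Then $k((q))$ avoids $V$ by the valuative criterion. So does the function field of a smooth integral variety with a $k$-point, by the Lang--Nishimura lemma.
\end{enumerate}
\end{remark}

We compare the notions from the introduction with their geometric counterpart.

\begin{definition}
A variety $V$ over $k_0$ is \emph{uniformly bounded} if for every $g\geq0$ there is a bound on the degrees of all rational maps from curves of genus $g$ to $V$ over $\overline{k_0}$.
\end{definition}

The same bounds then hold over every extension of $k_0$. This is because, over algebraically closed fields, the maps of given genus and degree are parametrised by a $k_0$-scheme of finite type.

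\begin{lemma}\label{lem:uniform}
If $\widetilde V$ is projective and geometrically bounded modulo $V_0$, then $\widetilde V\setminus V_0$ is uniformly bounded. A uniformly bounded variety is arithmetically pure and arithmetically bounded.
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 1.26]{vBJK}, on which the proof of Theorem~\ref{thm:SY} also rests. Let $V$ be uniformly bounded. Arithmetic boundedness is immediate. Every rational map $\PP^1\dashrightarrow V$ is constant, since otherwise composition with self-maps of $\PP^1$ would give unbounded degrees. Hence a rational map from a rationally connected $k$-variety to $V$ is constant, and its value is a $k$-point.
\end{proof}

Arithmetic purity makes sense for a variety $R$ over any field $F$, with or without points. It says that $R(k(X))\neq\varnothing$ implies $R(k)\neq\varnothing$ whenever $k\supset F$ and $X$ is rationally connected over $k$. It is clearly preserved by extension of $F$.

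\begin{lemma}\label{lem:weil}
Let $F'/F$ be a finite extension and let $R$ be arithmetically pure over $F'$. Then the Weil restriction $\Res_{F'/F}R$ is arithmetically pure over $F$.
\end{lemma}

\begin{proof}
Let $X$ be rationally connected over $k\supset F$, and write $k\otimes_FF'=\prod k_i$ as a product of fields. A $k(X)$-point of the Weil restriction gives a $k_i(X)$-point of $R$ for each $i$. So each $R(k_i)$ is non-empty, and this gives a $k$-point of the Weil restriction.
\end{proof}

\section{Rational curves}\label{sec:rational}

We need two forms of bend-and-break, due to Mori and to Miyaoka and Mori.

\begin{theorem}[{\cite[Proposition 3.1]{Deb}, \cite[Theorem II.5.8]{Kol}}]\label{thm:bb}
Let $X$ be a projective variety over an algebraically closed field, let $f:B\to X$ be a morphism from a curve, and let $b\in B$. Then $f(b)$ lies on a rational curve of $X$ in each of the following cases:
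\begin{enumerate}
\item $f$ is not an isolated point of the scheme of morphisms $B\to X$ sending $b$ to $f(b)$;
\item $X$ is smooth along $f(B)$ and $\deg f^*T_X>0$.
\end{enumerate}
\end{theorem}

Recall that a geometric generic point of a non-uniruled variety lies on no rational curve. Recall also that a smooth projective geometrically integral variety $W$ has a maximal rationally connected fibration $W\dashrightarrow W'$ \cite[Section IV.5]{Kol}. It is defined over the ground field, by uniqueness. Its generic fiber is rationally connected, and $\dim W'<\dim W$ if $W$ is uniruled. The next lemma is the way in which arithmetic purity enters our geometric arguments.

\begin{lemma}\label{lem:minimal}
Let $R$ be arithmetically pure over $F$, and let $L\supset F$ satisfy $R(L)\neq\varnothing$. Then there is $z\in R(L)$ such that the subfield $F(z)\subset L$ is the function field of an $F$-variety with no uniruled geometric component.
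\end{lemma}

\begin{proof}
Choose $z$ with $\trdeg F(z)/F$ minimal. Let $F'$ be the algebraic closure of $F$ in $F(z)$, let $W$ be a smooth projective model of $F(z)/F'$, and let $W\dashrightarrow W'$ be its maximal rationally connected fibration. The generic fiber maps to $R$. So $R$ has a point in the subfield $F'(W')$ of $L$. By minimality $\dim W'=\dim W$, and $W$ is not uniruled.
\end{proof}

For the rest of this section, $V$ is arithmetically pure of dimension $n$, and $k$ extends $k_0$. We give two ways of showing that a variety does not map to $V$.

\begin{lemma}\label{lem:points}
Let $B$ be a curve over $k$, and let $l\supset k$ avoid $V$. Suppose that some $(b_0,\dots,b_n)\in B^{n+1}(l)$ is generic over $k$. Then $B_l$ does not map to $V$.
\end{lemma}

\begin{proof}
Suppose that it does. Apply Lemma~\ref{lem:minimal} to $V_k$ and $l(B)$, and let $W\subset\PP^N_k$ be the closure of the resulting point. We obtain a morphism $h:B_l\to W_l$ which sends the generic point of $B_l$ to the generic point of $W$. Let $k([h])\subset l$ be its field of definition.

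Take a geometric point $p$ of $B$ that is generic over $l$. Then $h(p)$ lies on no rational curve of $W$. By Theorem~\ref{thm:bb}(1), the point $[h]$ of the Hom scheme is algebraic over $k(p,h(p))$. Hence
\[ \trdeg k([h])/k=\trdeg k([h],p)/k(p)\leq\dim W\leq n. \]
So some $b_i$ is generic over $k([h])$. Then $h(b_i)$ lies above the generic point of $W$, and therefore $h(b_i)\in V(l)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $k$ avoid $V$, and let $X$ be smooth and geometrically integral over $k$. Suppose that $X_{\overline k}$ is a dense open subset of a projective variety $\overline X$ such that:
\begin{enumerate}
\item $\dim(\overline X\setminus X_{\overline k})<\dim X-n-1$, where $\dim\varnothing=-1$;
\item the closure of every prime divisor of $X_{\overline k}$ is the support of an effective ample Cartier divisor on $\overline X$.
\end{enumerate}
Then $X$ does not map to $V$.
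\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:minimal} gives a dominant rational map $f:X\dashrightarrow W$, where $W$ is projective, not uniruled, and birational to a subvariety of $V_k$. We have $1\leq\dim W\leq n$, since $V(k)=\varnothing$. From now on we work over $\overline k$. Let $U\subset X$ be the domain of $f$.

One can resolve $f$ by blowing up smooth centers. So the total image of a point of $X\setminus U$ is connected, of positive dimension, and covered by rational curves. The union of these total images is constructible and misses the generic point of $W$. Choose $w\in f(U)$ outside this union, and let $\Phi$ be the closure in $\overline X$ of a component of the fiber of $f|_U$ over $w$. Then $\dim\Phi\geq\dim X-n\geq1$ and $\Phi\cap X\subset U$.

Choose a hyperplane section $H$ of $W$ which meets $f(U)$ and misses $w$. Let $D$ be the closure in $\overline X$ of a component of $(f|_U)^{-1}(H)$. By (2), the intersection $\Phi\cap D$ is non-empty of dimension at least $\dim X-n-1$. By (1), it contains a point $x$ of $X$. Then $x\in U$ and $w=f(x)\in H$, a contradiction.
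\end{proof}

\section{Sections over a generic curve}\label{sec:sections}

Let $B$ be a curve of genus $g\geq1$ over a field $k$, and fix an integer $e>g(g+2)$. Let $\cH$ be the scheme of morphisms $B\to\PP^1$ of degree $e$. Taking polar divisors identifies $\cH$ with an open subset of a vector bundle of rank $e+1-g$ over $\Sym^eB$. So $\cH$ is smooth and geometrically integral of dimension $2e+1-g$, and $\cH(k)$ is dense if $B(k)$ is infinite.

We write $[\phi]\in\cH(l)$ for the point given by a function $\phi\in l(B)$ of degree $e$. If $[\phi]$ is not algebraic over $k$, then the graph of $\phi$ lies in no one-dimensional subvariety of $B\times\PP^1$ defined over $k$. In that case $u\mapsto\phi$ defines an embedding of the rational function field $k(B)(u)$ into $l(B)$.

\begin{theorem}\label{thm:extension}
Let $R$ be an arithmetically pure variety over $k(B)(u)$ with $\dim R<g$. Let $l\supset k$, and let $[\phi]\in\cH(l)$ be generic over $k$. If $R$ has a point in $l(B)$ with respect to the embedding $u\mapsto\phi$, then $R$ has a point in $l(B)(u)$.
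\end{theorem}

\begin{proof}
We may replace $k$ by its algebraic closure in $l$, so that $l(B)/k$ is regular. Put $F=k(B)(u)$ and $P=B\times\PP^1$. Choose $z\in R(l(B))$ as in Lemma~\ref{lem:minimal}, and let $m=\trdeg F(z)/F$. Then $m<g$.

Let $Z$ be a smooth projective model of $F(z)/k$ with a morphism $\pi:Z\to P$. It is geometrically integral of dimension $m+2$. The inclusion $F(z)\subset l(B)$ defines a morphism $\sigma:B_l\to Z_l$ with $\pi\sigma=(\id,\phi)$, which sends the generic point of $B_l$ to the generic point of $Z$.

It suffices to find an integral subvariety $Y\subset Z_l$ which contains $\sigma(B_l)$ and is mapped birationally onto $P_l$ by $\pi$. Indeed, the generic point of $Y$ then also lies above the generic point of $Z$. So $F(z)$ embeds over $F$ into $l(Y)=l(B)(u)$.

We work over an algebraically closed field $\Omega$ of infinite transcendence degree over $l$. By the choice of $z$, if $p\in B(\Omega)$ is generic over $l$, then
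\begin{equation}\label{eq:norat}
\text{$\sigma(p)$ lies on no rational curve contracted by $\pi$.}
\end{equation}
Since $Z$ is smooth, the morphism $Z\to B$ is smooth along its section $\sigma$. So $E=\sigma^*T_{Z/B}$ is a vector bundle of rank $m+1$, and $H^0(B,E)$ is the tangent space at $\sigma$ to the scheme of sections of $Z\to B$.

Let $k'\subset\Omega$ be algebraically closed of finite transcendence degree over $k$. Write $H_{k'}$ for the smallest closed $k'$-subvariety of the scheme of sections that contains $\sigma$. Write $Y_{k'}$ for the smallest closed $k'$-subvariety of $Z$ that contains $\sigma(B)$. Both are irreducible, and the evaluation map $B\times H_{k'}\to Y_{k'}$ is dominant. By generic smoothness,
\begin{equation}\label{eq:rank}
\dim Y_{k'}=1+\text{the rank of the subsheaf of $E$ generated by $T_\sigma H_{k'}$.}
\end{equation}
As $Y_{\overline k}=Z$, the bundle $E$ is generically generated by global sections. Moreover, $\dim\cH=2e+1-g>2g(g+1)\geq 2g(m+2)$, and hence
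\begin{equation}\label{eq:dominates}
\pi(Y_{k'})=P\quad\text{whenever}\quad\trdeg k'/k\leq2g(m+2),
\end{equation}
because $[\phi]$ is not algebraic over such a field $k'$.

\smallskip
\noindent\emph{Step 1: the vertical tangent bundle has non-positive degree.}
The morphism $H_{\overline k}\to\cH$ is dominant. So its differential at $\sigma$ is surjective, and hence so is $H^0(B,E)\to H^0(B,\phi^*T_{\PP^1})$. Since $\phi^*T_{\PP^1}$ is globally generated, we get an exact sequence of vector bundles
\[ 0\to N\to E\to\phi^*T_{\PP^1}\to0, \]
where $N$ has rank $m$ and $h^1(N)\leq h^1(E)$. In particular, $\pi$ is smooth along $\sigma(B)$.

We claim that $\deg N\leq0$. Let $Z_\phi\to B$ be the pullback of $\pi$ along $(\id,\phi)$. The $q$-fold fiber power of $Z_\phi$ over $B$ is smooth along the section $(\sigma,\dots,\sigma)$, and its tangent bundle has degree $q\deg N+2-2g$ on this section. If $\deg N>0$, this number is positive for large $q$. Theorem~\ref{thm:bb}(2) then gives a rational curve through $(\sigma(p),\dots,\sigma(p))$. It lies in the fiber over $p$, because $g\geq1$. One of its $q$ projections is non-constant, which contradicts \eqref{eq:norat}.

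\smallskip
\noindent\emph{Step 2: construction of a surface.}
Choose $(p_1,\dots,p_g)\in B^g(\Omega)$ generic over $l$, and put $D=p_1+\dots+p_g$. Then $h^1(\cO(D))=0$. We claim that the global sections of $E(-D)$ generate a subsheaf of rank at most one.

If not, then $m\geq1$ and there is an injection
\[ \cO(D)^{\oplus2}\oplus\cO^{\oplus(m-1)}\to E \]
with torsion cokernel. It follows that $h^1(N)\leq h^1(E)\leq(m-1)g$. By Riemann--Roch,
\[ \deg N=h^0(N)-h^1(N)+m(g-1)\geq g-m>0, \]
contrary to Step 1. This proves the claim.

Let $k_1$ be the algebraic closure of $k(\sigma(p_1),\dots,\sigma(p_g))$. It has transcendence degree at most $g(m+2)$ over $k$. Every section in $H_{k_1}$ agrees with $\sigma$ at the points $p_i$, so $T_\sigma H_{k_1}\subset H^0(B,E(-D))$. By \eqref{eq:rank} and \eqref{eq:dominates}, $Y=Y_{k_1}$ is a surface which maps onto $P$. Let $\delta$ be the degree of this map.

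\smallskip
\noindent\emph{Step 3: the degree $\delta$ is one.}
Let $\widetilde Y\to Y$ be a resolution defined over $k_1$, and let $\psi:\widetilde Y\to P$ be the induced morphism. The curve $\sigma(B)$ contains a point of $Y$ that is generic over $k_1$. So it lifts to a section $\Gamma\subset\widetilde Y$ of $\widetilde Y\to B$.

Since $\Gamma$ determines $\phi$, its point in the Hilbert scheme of $\widetilde Y$ has transcendence degree at least $\dim\cH-g(m+2)$ over $k_1$. Therefore
\[ h^0(\Gamma,\cO_\Gamma(\Gamma))\geq2e+1-g(m+3)\geq2e+1-g(g+2)>e+1, \]
and so $\Gamma^2>e$. On the other hand, the graph $G\subset P$ of $\phi$ has $G^2=2e$, and $\psi$ maps $\Gamma$ isomorphically onto $G$. Thus $(\psi^*G)^2=2e\delta$ and $\psi^*G\cdot\Gamma=2e$. The Hodge index theorem gives $\Gamma^2\leq2e/\delta$. Hence $\delta=1$.

\smallskip
\noindent\emph{Step 4: the surface is defined over $l$.}
Let $\tau\in\Aut(\Omega/l)$. Then $\tau Y$ is defined over $\tau k_1$, and it contains $\sigma(B)$ because $\sigma$ is defined over $l$. Let $k'$ be the algebraic closure of the compositum of $k_1$ and $\tau k_1$. We have $Y_{k'}\subset Y\cap\tau Y$, and $\dim Y_{k'}\geq2$ by \eqref{eq:dominates}. So $\tau Y=Y$. As the fixed field of $\Aut(\Omega/l)$ is $l$, the surface $Y$ is defined over $l$, as required.
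\end{proof}

\section{Model companion via curves}\label{sec:companion}

In this section $V$ is an arithmetically pure variety of dimension $n$ over $k_0$ with $V(k_0)=\varnothing$. By \emph{saturated} we mean $|k_0|^+$-saturated. In a saturated field, a Zariski dense definable subset of a geometrically integral variety contains a generic point over any field of definition that is finitely generated over $k_0$.

Both directions of the criterion will follow from one proposition. To state it, call a subset $\Sigma\subset K^r$ \emph{sparse} if, for every one-dimensional closed subvariety $\Gamma\subset\Aff^r_K$, the set
\[ \{a\in K^r:(\Gamma(K)+a)\cap\Sigma=\varnothing\} \]
is Zariski dense. The empty set is sparse. So is any subset of a subvariety $Z$ of codimension at least two, because the closure of $Z-\Gamma$ is a proper subvariety.

\begin{proposition}\label{prop:curves}
Let $K$ be a saturated model of $T_V$ which satisfies $(\mathrm{I}_V)$, and which satisfies $(\mathrm{II}_V)$ for curves of genus at least two. Let $X$ be a geometrically integral $K$-variety with an \'etale morphism $u=(u_1,\dots,u_r):X\to\Aff^r$, where $r\geq1$. If $u(X(K))$ is sparse, then $X$ maps to $V$.
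\end{proposition}

\begin{proof}
Let $\nu=[K(X):K(u_1,\dots,u_r)]$, and fix $g\geq2$ with $g>\nu n$.

\smallskip
\noindent\emph{Step 1: a curve $B$ of genus $g$ with infinitely many $K$-points.}
Consider the tuples $(f,x_0,y_0,\dots,x_n,y_n)$, where $f$ is a polynomial of degree at most $2g+1$, the $x_i$ are distinct, and $f(x_i)=y_i^2$. By interpolation, they form a bundle of affine spaces over an open subset of $\Aff^{2n+2}$. This is a rational variety of dimension $(2g+2)+(n+1)$. Choose a $K$-point of it that is generic over $k_0$.

Each $y_i$ is algebraic over $k_0(f,x_i)$, so the coefficients of $f$ and the $x_i$ are algebraically independent over $k_0$. Hence $y^2=f(x)$ defines a curve $B$ of genus $g$ over $k_0(f)$, and the points $(x_i,y_i)$ satisfy the hypothesis of Lemma~\ref{lem:points}. So $B_K$ does not map to $V$, and $B(K)$ is infinite by our assumption on $K$.

\smallskip
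\noindent\emph{Step 2: a generic curve without points.}
Let $k\subset K$ be a finitely generated extension of $k_0$ over which $B$, $X$ and $u$ are defined. Let $\cH$ be as in Section~\ref{sec:sections}. Since $\cH(K)$ is dense, we can choose $([\phi_1],\dots,[\phi_r])\in\cH^r(K)$ generic over $k$. These functions define a morphism $\phi:B^\circ\to\Aff^r$ on the complement $B^\circ$ of their poles.

By sparseness and saturation, there is $a\in K^r$, generic over $k([\phi_1],\dots,[\phi_r])$, such that $\phi(B^\circ(K))+a$ misses $u(X(K))$. Replace $\phi$ by $\phi+a$. The new point of $\cH^r$ is still generic over $k$, because the old one is generic over $k(a)$. Now $C=B^\circ\times_{\Aff^r}X$ has no $K$-point.

Each $\phi_j$ is transcendental over $k([\phi_1],\dots,[\phi_{j-1}])(B)$. So $u_j\mapsto\phi_j$ embeds $k(u)=k(u_1,\dots,u_r)$ into $K(B)$, and $K(B)\otimes_{k(u)}k(X)$ is the product of the function fields of the components of $C$. We claim that $V$ has a point in each of these fields. If a component is not geometrically integral, this follows from $(\mathrm{I}_V)$. Otherwise its smooth completion covers $B$ and has finitely many $K$-points, so it maps to $V$ by our assumption on $K$. Therefore the $k(u)$-variety
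\[ R=\Res_{k(X)/k(u)}V_{k(X)} \]
has a point in $K(B)$. It is arithmetically pure by Lemma~\ref{lem:weil}, and $\dim R=\nu n<g$.

\smallskip
\noindent\emph{Step 3: extension, one variable at a time.}
For $0\leq j\leq r$, put $l_j=K(u_{j+1},\dots,u_r)$. Regard $l_j(B)$ as an extension of $k(u)$ by sending $u_i$ to $\phi_i$ for $i\leq j$, and to itself for $i>j$. Step 2 says that $R(l_r(B))\neq\varnothing$.

Suppose that $R(l_j(B))\neq\varnothing$ for some $j\geq1$. The point $[\phi_j]$ is generic over the subfield
\[ k_j=k([\phi_1],\dots,[\phi_{j-1}],u_{j+1},\dots,u_r) \]
of $l_j$. Apply Theorem~\ref{thm:extension} to $k_j\subset l_j$ and to the base change of $R$ to $k_j(B)(u_j)\subset l_{j-1}(B)$. It shows that $R$ has a point in $l_j(B)(u_j)=l_{j-1}(B)$.

By descending induction $R(l_0(B))\neq\varnothing$, which means that there is a rational map $B\times X\dashrightarrow V$ over $K$. As $B(K)$ is infinite, its domain meets $\{b\}\times X$ for some $b\in B(K)$. So $X$ maps to $V$.
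\end{proof}

When $V$ is not projective, a variety that maps to $V$ can have many rational points. So the next statement is not a formal consequence of compactness.

\begin{lemma}\label{lem:ultra}
Assume that $V$ is excludable. Let $\cX\to S$ be a morphism of $k_0$-varieties with geometrically integral fibers. Let $K_i\models V\XF$ and $s_i\in S(K_i)$, and let $(K,s)$ be an ultraproduct of the pairs $(K_i,s_i)$. If every $\cX_{s_i}$ maps to $V$, then so does $\cX_s$.
\end{lemma}

\begin{proof}
Choose a dense affine open subset $X\subset\cX_s$ with an \'etale morphism $u:X\to\Aff^r$. By \L o\'s's theorem, the pair $(X,u)$ is the ultraproduct of pairs $(X_i,u^{(i)})$ of the same kind. We have $r\geq1$, because $K_i$ avoids $V$.

The set $u^{(i)}(X_i(K_i))$ lies in a hypersurface. So its square lies in a subvariety of codimension two of $\Aff^{2r}$, and is sparse. For a uniformly definable set, sparseness is expressed by a family of first-order sentences: one fixes the complexity of $\Gamma$ and the degree of a polynomial that is not to vanish on the set of good translations. Hence $u(X(K'))^2$ is sparse for a saturated $K'\succeq K$.

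Since $K'\models V\XF$, Proposition~\ref{prop:curves} shows that $X\times X$ maps to $V$ over $K'$, and hence over $K$. So $X(K)$ is not dense, and $X$ maps to $V$ by $(\mathrm{II}_V)$.
\end{proof}

\begin{theorem}\label{thm:main}
An arithmetically pure variety $V$ with $V(k_0)=\varnothing$ is excludable if and only if it is arithmetically bounded. In that case $V\XF$ is axiomatized by $T_V$, $(\mathrm{I}_V)$, and the following statements for $g\geq2$:
\begin{itemize}
\item[$(\mathrm{II}_V^g)$] every curve of genus $g$ has infinitely many rational points, or has a rational map to $V$ of degree at most $d(g)$.
\end{itemize}
\end{theorem}

\begin{proof}
By the tricanonical embedding, there is a family $\cX\to S$ of finite type over $k_0$ whose fibers over $S(k)$ are exactly the curves of genus $g$ over $k$, for every $k\supset k_0$. The rational maps of degree at most $d$ from these fibers to $V$ form an $S$-scheme of finite type, which is open in a relative Hom scheme with target the closure of $V$. So $(\mathrm{II}_V^g)$ is a family of first-order sentences.

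Assume that $V$ is arithmetically bounded, and let $T^*$ be the theory in the statement. Let $K$ be an existentially closed model of $T_V$, and let $C$ be a curve of genus $g\geq 2$ with $C(K)$ finite. Then $C$ maps to $V$. So the scheme of maps $C\dashrightarrow V$ of degree at most $d(g)$ has a point in an extension avoiding $V$, and hence in $K$. This shows that $K\models T^*$.

Conversely, let $K\models T^*$, and let $X$ be a geometrically integral $K$-variety with $X(K)$ not dense. After shrinking $X$, we may assume that $X(K)=\varnothing$ and that $X$ is \'etale over $\Aff^r$ with $r\geq1$. Take a saturated $K'\succeq K$. Then $X(K')=\varnothing$, so $X_{K'}$ maps to $V$ by Proposition~\ref{prop:curves}. Hence $X$ maps to $V$. Thus $K$ satisfies $(\mathrm{II}_V)$, and $T^*$ axiomatizes the existentially closed models.

Finally, assume that $V$ is excludable and that arithmetic boundedness fails for some $g\geq2$. For every $d$, take a curve witnessing that $d$ is not a valid bound, and extend its ground field to a model $K_d$ of $V\XF$. We obtain a curve $C_d$ of genus $g$ over $K_d$ which maps to $V$, but has no map of degree at most $d$. By Lemma~\ref{lem:ultra}, a non-principal ultraproduct of the $C_d$ has a map to $V$, of some degree $d_0$. Then almost all $C_d$ have a map of degree at most $d_0$. This is a contradiction.
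\end{proof}

Together with Lemma~\ref{lem:uniform}, this shows that every uniformly bounded variety without $k_0$-points is excludable. In particular it contains Theorem~\ref{thm:SY}.

\section{Excludability and abelian varieties}\label{sec:abelian}

In characteristic $p$, the model companion is obstructed in \cite[Proposition 8.2]{SY} by the Frobenius twists of a curve. These are infinitely many members of one family that map to $V$, while the generic member does not. We construct a similar sequence from isogenies. The isogenies must be defined over a field avoiding $V$, and we find them by showing that certain moduli spaces do not map to $V$. Hurwitz spaces are used in a comparable way in \cite{Ye}.

We need the following facts about the moduli space $\mathcal A_N(\ell)$ of principally polarized abelian varieties of dimension $N\geq4$ with symplectic level $\ell$ structure, where $\ell$ is an odd prime. It is a smooth, irreducible, fine moduli space. Its Satake compactification is normal and projective with boundary of codimension $N$, and a power of the Hodge line bundle $\lambda$ extends to an ample line bundle on it \cite[Chapter V]{FC}. Its Picard group is generated by $\lambda$ modulo torsion \cite[Section 1]{Put}; the computation of the rank goes back to Borel.

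It follows that a multiple of any prime divisor of $\mathcal A_N(\ell)$ is cut out by a section of a positive power of $\lambda$, and this section extends to the compactification by normality. So condition (2) of Lemma~\ref{lem:rankone} holds over $\CC$. By the Lefschetz principle, it holds over every algebraically closed field of characteristic zero.

\begin{theorem}\label{thm:groupless}
An arithmetically pure excludable variety $V$ is arithmetically groupless.
\end{theorem}

\begin{proof}
Suppose that a torsor $P$ under an abelian variety $A$ maps to $V$ over a field $K$ avoiding $V$. Then $A\neq0$. We may assume that $K$ is a saturated model of $V\XF$, and we may replace $P$ by its product with any abelian variety. By Zarhin's trick, $(A\times A^\vee)^4$ has a principal polarization \cite[Section 16]{Mil}. So we may assume that $A$ is principally polarized, not simple, and of dimension $N\geq\dim V+4$. Let $q$ be the order of $[P]\in H^1(K,A)$, and let $\ell$ range over the odd primes not dividing $q$.

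\smallskip
\noindent\emph{Step 1: a simple abelian variety with the same $\ell$-torsion.}
Let $M_\ell$ be the moduli space over $K$ of principally polarized abelian varieties $A'$ of dimension $N$, equipped with an isomorphism $\iota:A[\ell]\to A'[\ell]$ that inverts the Weil pairing. It is a form of $\mathcal A_N(\ell)$. By Lemma~\ref{lem:rankone} it does not map to $V$, so $M_\ell(K)$ is dense.

By saturation there is a point $(A'_\ell,\iota)\in M_\ell(K)$ that is generic over a finitely generated field of definition. Then $A'_\ell$ has generic moduli, so it is geometrically simple. As $A$ is not simple and has the same dimension, there are no non-zero homomorphisms between $A$ and $A'_\ell$ over $\overline K$.

\smallskip
\noindent\emph{Step 2: a bounded family of torsors.}
We use the standard gluing construction, as in \cite{FK}. Let $A_\ell$ be the quotient of $A\times A'_\ell$ by the graph of $\iota$. This graph is maximal isotropic in $(A\times A'_\ell)[\ell]$, so $\ell$ times the product polarization descends to a principal polarization $\theta_\ell$ of $A_\ell$ \cite[Proposition 16.8]{Mil}.

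The natural map $j:A\to A_\ell$ is injective. The map $(x,y)\mapsto\ell x$ induces a surjection $\rho:A_\ell\to A$ with $\rho j=[\ell]$. Choose $\ell'$ with $\ell\ell'\equiv1\pmod q$, and let $P_\ell$ be the $A_\ell$-torsor with class $j_*(\ell'[P])$. Then $\rho_*[P_\ell]=[P]$. So $P_\ell$ surjects onto $P$, and therefore maps to $V$.

Since $q[P_\ell]=0$, there is a morphism $P_\ell\to A_\ell$ which is a form of multiplication by $q$. The polarization $2\theta_\ell$ is represented by a line bundle over $K$, namely the pullback of the Poincar\'e bundle along $(\id,\theta_\ell)$. The cube of its pullback to $P_\ell$ is very ample, with class $6q^2\theta_\ell$. Its Hilbert polynomial is $(6q^2t)^{2N}$, and it has $(6q^2)^{2N}$ independent sections. So all the $P_\ell$ are $K$-points of one Hilbert scheme of finite type. Let $P_\infty$ be a non-principal ultraproduct of them, defined over an ultrapower of $K$. By Lemma~\ref{lem:ultra}, $P_\infty$ maps to $V$.

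\smallskip
\noindent\emph{Step 3: the limit is simple.}
In this step we work over $\overline K$ and its ultrapower. A smooth connected projective variety is isomorphic to an abelian variety if and only if its tangent bundle is trivial, and this is a constructible condition in families. So $P_\infty$ is an abelian variety of dimension $2N$.

Suppose that it is not simple. By Poincar\'e reducibility, it contains two abelian subvarieties of positive dimension with finite intersection. By \L o\'s's theorem, the same holds for $A_\ell$ for infinitely many $\ell$, with subvarieties of bounded degree. By Step 1, an abelian subvariety of $A_\ell$ either lies in $j(A)$ or contains the image of $A'_\ell$. So one of our two subvarieties lies in $j(A)$. But $j^*\theta_\ell$ is $\ell$ times a polarization, so this subvariety has degree at least $\ell$. This is impossible for large $\ell$.

Hence $P_\infty$ is geometrically a simple abelian variety of dimension $2N>\dim V$. Every non-zero effective divisor on such a variety is ample. By Lemma~\ref{lem:rankone}, $P_\infty$ does not map to $V$, contradicting Step 2.
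\end{proof}

For the converse we use two theorems on varieties of maximal Albanese dimension, that is, smooth projective varieties whose Albanese morphism is generically finite onto its image.

\begin{theorem}\label{thm:KY}
Let $W$ be a smooth projective complex variety of maximal Albanese dimension.
\begin{enumerate}
\item \textup{(Kawamata \cite[Theorem 1]{Kaw})} If $W$ has Kodaira dimension zero, then its Albanese morphism is birational.
\item \textup{(Yamanoi \cite[Corollary 1]{Yam})} If $W$ is of general type and $L$ is ample, then there are a proper closed subset $\Delta\subset W$ and a constant $c$ such that $\deg f^*L\leq c\cdot g(C)$ for every morphism $f:C\to W$ from a curve with $f(C)\not\subset\Delta$.
\end{enumerate}
\end{theorem}

Both statements hold over any algebraically closed field of characteristic zero. For (2), descend $W$ and $L$ to a countable algebraically closed field $k_1\subset\CC$, and take for $\Delta$ the closure of the union of the curves that violate the inequality. This set is invariant under $\Aut(\CC/k_1)$, so it is defined over $k_1$.

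\begin{theorem}\label{thm:abelian}
Suppose that $V(k_0)=\varnothing$ and that $V_{\overline{k_0}}$ has a quasi-finite morphism to an abelian variety. The following are equivalent.
\begin{enumerate}
\item $V$ is excludable.
\item $V$ is arithmetically groupless.
\item There is a uniformly bounded variety $V'$ over $k_0$ which has points in exactly the same extensions of $k_0$ as $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $V$ has no rational curves, so it is arithmetically pure. Thus (1) implies (2) by Theorem~\ref{thm:groupless}. Also (3) implies (1), by Lemma~\ref{lem:uniform} and Theorem~\ref{thm:main} applied to $V'$.

Assume (2). We prove the following by induction on $\dim W$. For every locally closed subvariety $W\subset V$, there are finitely many uniformly bounded subvarieties of $V$ such that, whenever $W$ has a point in a field, one of them does too. For $W=V$, their disjoint union is the required $V'$.

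The case $\dim W=0$ is clear. By induction, we may assume that $W$ is integral and smooth, and we may replace it by any dense open subset. Then $W$ is geometrically integral over the algebraic closure $k_1$ of $k_0$ in $k_0(W)$. A smooth projective model of $W$ over $k_1$ has maximal Albanese dimension, so its Kodaira dimension $\kappa$ is non-negative. If $\kappa=\dim W$, then $W$ has a uniformly bounded dense open subset by Theorem~\ref{thm:KY}(2).

Suppose that $\kappa<\dim W$. The Iitaka fibration is given by a pluricanonical system, so it is defined over $k_1$. Let $F\subset k_0(W)$ be the function field of its base. The generic fiber is geometrically integral, of Kodaira dimension zero and of maximal Albanese dimension. By Theorem~\ref{thm:KY}(1), it is birational over $F$ to its Albanese torsor. This torsor has function field $k_0(W)$, so it maps to $V$. By (2) we get $V(F)\neq\varnothing$. Hence a dense open subset of $W$ has a morphism to a subvariety of $V$ of dimension at most $\kappa$. The induction hypothesis applies to that subvariety.
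\end{proof}

\section{Excludability and Brauer classes}\label{sec:brauer}

We now drop the purity assumption. The obstruction in this section is a Brauer class on a family of surfaces, which vanishes on infinitely many Noether--Lefschetz loci but not generically. The idea is taken from the work of Colliot-Th\'el\`ene \cite{CT} and Benoist \cite{Ben} on sums of three squares in $\mathbb R(x,y)$. We use Amitsur's theorem \cite{Ami}: if $Y$ is a Severi--Brauer variety over $F$ with class $\gamma$, then the kernel of $\Br F\to\Br F(Y)$ is generated by $\gamma$.

\begin{lemma}\label{lem:brauer}
Let $V$ be projective and excludable, and let $p$ be a prime. Suppose that $K\models V\XF$ contains a primitive $p$-th root of unity $\zeta$, and that $\alpha\in\Br K$ has order $p$. Then there are an elementary extension $K^*\succeq K$, an abelian surface over $K^*$ with function field $F$, and a class $\gamma\in(\Br F)[p]$ such that:
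\begin{enumerate}
\item $\gamma$ is non-zero over $F\overline{K^*}$;
\item a Severi--Brauer variety over $F$ with class $\gamma$ maps to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\mu_p$ with $\ZZ/p$ by means of $\zeta$. By Remark~\ref{rem:basic}(4), the field $K((q))$ embeds in a model $K'$ of $V\XF$, and then $K\preceq K'$. Over $K'$, consider the Tate curves and points of order $p$
\[ E=\Gm/q^{\ZZ},\quad t=\zeta,\qquad E_m=\Gm/q^{pm\ZZ},\quad t_m=q^m\qquad(m\geq1). \]
The map $z\mapsto z^{pm}$ induces a cyclic isogeny $\psi_m:E\to E_m$ of degree $pm$. Its restriction to $E[p]$ has kernel $\langle t\rangle$ and image $\langle t_m\rangle$. As $E$ has no complex multiplication, every isogeny $E\to E_m$ over $\overline{K'}$ has degree at least $pm$.

Let $f$ be a function on $E$ with divisor $p(t)-p(0)$. It defines a class $\chi\in H^1(E,\mu_p)$, and we scale $f$ so that $\chi$ vanishes at the origin. Define $f_m$ and $\chi_m$ on $E_m$ in the same way. The image of $\chi\cup\chi_m\in H^2(E\times E_m,\mu_p)$ in the Brauer group is generically the class of the symbol algebra $(f,f_m)_\zeta$. We claim that this image is zero.

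The origins split off the degree zero parts of the cohomology complexes of $E$ and $E_m$. So, by the K\"unneth formula, the classes in $H^2(E\times E_m,\mu_p)$ that vanish on both axes inject into
\[ H^1(E_{\overline{K'}},\mu_p)\otimes H^1((E_m)_{\overline{K'}},\mu_p)\cong\Hom(E[p],E_m[p]); \]
see \cite[Section 2]{SZ}. The class $\chi\cup\chi_m$ vanishes on both axes, and it corresponds to a homomorphism with kernel $\langle t\rangle$ and image $\langle t_m\rangle$. The pullback of the Poincar\'e bundle along $\psi_m\times\id$ is trivial on both axes, and its first Chern class corresponds to $\pm\psi_m|_{E[p]}$. These two homomorphisms are proportional. So $\chi\cup\chi_m$ is the first Chern class of a line bundle, which proves the claim.

In particular, $(f(x),f_m(y))_\zeta$ splits for all $K'$-points $x,y$ outside the zeros and poles. This is a first-order statement about $(E_m,f_m)$, and these pairs lie in a family of finite type. Let $(E_\infty,f_\infty)$ be a non-principal ultraproduct of them, over an ultrapower $K^*$ of $K'$. Put $X=E\times E_\infty$ and $F=K^*(X)$. Let $X^\circ\subset X$ be the open subset where $f$ and $f_\infty$ are units. Then the Azumaya algebra $\beta=(f,f_\infty)_\zeta$ on $X^\circ$ splits at every $K^*$-point.

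The curves $E$ and $E_\infty$ are not geometrically isogenous, since their $j$-invariants satisfy no modular equation. So the N\'eron--Severi group of $X_{\overline{K^*}}$ is generated by the two axes. The function $f_\infty$ has divisor $p(t_\infty)-p(0)$ with $t_\infty\neq0$, so its class $\chi_\infty$ is geometrically non-zero. Hence $\chi\cup\chi_\infty$ is geometrically a non-zero element of the summand $H^1\otimes H^1$, and is not a first Chern class. The Brauer group of a smooth variety injects into that of its function field, so $\beta$ is non-zero over $F\overline{K^*}$.

Let $Y\to X^\circ$ be the Severi--Brauer scheme of the tensor product of $\beta$ with a constant algebra of class $\alpha$. Its generic fiber has class $\gamma=[\beta]+\alpha$, which satisfies (1). Its fiber over each $K^*$-point has class $\alpha_{K^*}\neq0$. So $Y(K^*)=\varnothing$, and $Y$ maps to $V$ by $(\mathrm{II}_V)$. This gives (2).
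\end{proof}

\begin{theorem}\label{thm:brauer}
\begin{enumerate}
\item A Severi--Brauer variety without $k_0$-points is not excludable.
\item Let $V$ be a projective variety of dimension at most two with $V(k_0)=\varnothing$, such that no component of $V_{\overline{k_0}}$ is a rational surface. Then $V$ is excludable if and only if it is arithmetically pure and arithmetically bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $V$ is an excludable Severi--Brauer variety. Let $K\models V\XF$, let $\alpha\neq0$ be the class of $V_K$, and let $p$ be a prime dividing its order. By $(\mathrm{I}_V)$, every proper finite extension of $K$ splits $\alpha$, and so has degree divisible by $p$. Hence the absolute Galois group of $K$ is a non-trivial pro-$p$ group. It follows that $K$ contains the $p$-th roots of unity and has an extension of degree $p$. So $\alpha$ has order $p$.

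Take $F$ and $\gamma$ from Lemma~\ref{lem:brauer}. By Remark~\ref{rem:basic}(4) we have $\alpha_F\neq0$, and by Amitsur's theorem $\alpha_F$ is a multiple of $\gamma$. As $p\gamma=0$, the class $\gamma$ is also a multiple of $\alpha_F$. Then $\gamma$ vanishes over $F\overline{K^*}$, a contradiction.

(2) By Theorem~\ref{thm:main}, it suffices to show that $V$ is arithmetically pure if it is excludable. Suppose that a rationally connected variety maps to $V$ over a field avoiding $V$. The closure of the image is rationally connected. It is not a point, and by hypothesis it is not a surface. So its normalization is a conic. This conic has a morphism to $V$, and hence has no rational point.

Thus, if $V$ is excludable but not arithmetically pure, then some model $K$ of $V\XF$ has a Brauer class of order two. Take $K^*$, $F$ and $\gamma$ from Lemma~\ref{lem:brauer} with $p=2$. The field $F$ avoids $V$. By the previous paragraph, the Severi--Brauer variety in the lemma dominates a geometrically rational curve $Q\subset V_F$ whose normalization has no $F$-point. By Amitsur's theorem, this normalization has class $\gamma$.

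Let $F_0\subset F$ be the field of definition of $Q$ over $K^*$. A surface with a two-dimensional family of irreducible rational curves is rationally connected, and hence rational. So $\trdeg F_0/K^*\leq1$. The class $\gamma$ comes from $\Br F_0$, and therefore vanishes over $F\overline{K^*}$ by Tsen's theorem. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:curves}
A geometrically integral one-dimensional variety $V$ with $V(k_0)=\varnothing$ is excludable if and only if its geometric genus is at least two.
\end{corollary}

\begin{proof}
In genus at least two, which is the case treated in \cite{JY}, the variety $V$ is uniformly bounded by the Riemann--Hurwitz formula. In genus one, $V$ is arithmetically pure and is birational to a torsor under an elliptic curve. So it is not excludable by Theorem~\ref{thm:groupless}.

In genus zero, complete $V$ by adding smooth points. This does not change $T_V$, since one smooth rational point gives infinitely many. The completion is rationally connected and has no $k_0$-point, so it is not arithmetically pure. Now apply Theorem~\ref{thm:brauer}(2).
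\end{proof}

For a minimal smooth projective surface of general type with $c_1^2>c_2$, Bogomolov \cite{Bog} proved that the curves of any given geometric genus form a bounded family. In particular, there are only finitely many curves of geometric genus at most one.

\begin{corollary}\label{cor:bogomolov}
Suppose that $V(k_0)=\varnothing$ and that $V_{\overline{k_0}}$ is such a surface. Let $k_1,\dots,k_s$ be the fields of definition over $k_0$ of its irreducible curves of geometric genus at most one. Then $V$ is excludable if and only if $V(k_i)\neq\varnothing$ for $i=1,\dots,s$.
\end{corollary}

\begin{proof}
If $V$ is excludable, then it is arithmetically pure and arithmetically groupless, by Theorems~\ref{thm:brauer}(2) and~\ref{thm:groupless}. The normalization of the $i$-th curve is a conic or a torsor under an elliptic curve over $k_i$. Hence $V(k_i)\neq\varnothing$.

Conversely, let $\Delta\subset V$ be the union of these curves. By Bogomolov's theorem and the Riemann--Hurwitz formula, $V\setminus\Delta$ is uniformly bounded. Let $V'$ be the disjoint union of $V\setminus\Delta$, the singular locus of $\Delta$, and the schemes $\Spec k_1,\dots,\Spec k_s$. It is uniformly bounded as well. If $\Delta$ has a smooth $k$-point, then some $k_i$ embeds in $k$ over $k_0$. So if all the sets $V(k_i)$ are non-empty, then $V$ and $V'$ have points in the same fields, and $V$ is excludable.
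\end{proof}

\section{Remarks and Questions}\label{sec:remarks}

The first example shows that no condition on $V_{\overline{k_0}}$ alone can characterize excludability. It also answers \cite[Question 1.7]{SY}, which asks for a smooth projective excludable variety that is not groupless.

\begin{example}\label{ex:forms}
Over $\QQ$, consider the plane curves
\[ C_\pm:\ x^4+y^4=\pm z^4,\qquad E_+:\ x^3+y^3=z^3,\qquad E_-:\ x^3+2y^3+4z^3=0. \]
The curves $C_+$ and $E_+$ have rational points. The curve $C_-$ has no real point, and $E_-$ has no $2$-adic point. So $C_-\times E_+$ is avoided by the same fields as $C_-$, and $C_+\times E_-$ is avoided by the same fields as $E_-$. By Corollary~\ref{cor:curves}, the first surface is excludable and the second is not. The two surfaces are isomorphic over $\overline\QQ$, and they are covered by elliptic curves.
\end{example}

The second example shows that Theorem~\ref{thm:main} fails without arithmetic purity.

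\begin{example}\label{ex:conic}
Let $Q$ be a smooth conic without $k_0$-points. It is not excludable, but we claim that it is arithmetically bounded. Let $f:C\to Q_k$ be a morphism from a curve of genus $g\geq2$ over $k$. Its graph defines a line bundle on $C\times Q_k$, which over $\overline k$ has the form $\cL\boxtimes\cO_{\PP^1}(1)$. After twisting by a power of the canonical bundle of $C$, we may assume that $2g+1\leq\deg\cL\leq4g-2$. The bundle is then very ample. By Bertini's theorem, it has a section over $k$ whose zero locus is smooth and geometrically connected. This locus has degree one over $C$, so it is the graph of a covering $C\to Q_k$ with at most $4g-2$ sheets.
\end{example}

Two problems remain open in connection with Question~\ref{q:SY}.

\begin{question}\label{q:final}
\begin{enumerate}
\item Is every excludable variety arithmetically pure? Among projective varieties, the first case not covered by Theorem~\ref{thm:brauer} is that of geometrically rational surfaces.
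\item Is every arithmetically pure and arithmetically groupless variety arithmetically bounded? This is an arithmetic counterpart of the conjecture that groupless varieties are bounded. Theorem~\ref{thm:abelian} and Corollary~\ref{cor:bogomolov} prove two cases of it.
\end{enumerate}
\end{question}

\begin{remark}
A positive answer to Question~\ref{q:final}(1) would imply that the formally $p$-adic fields are not finitely axiomatizable among fields of characteristic zero. We do not know whether this is true. To see the implication, note that they are the subfields of $p$-adically closed fields. If they were finitely axiomatizable, then one universal sentence would suffice, so they would be the models of $T_V$ for some variety $V$ over $\QQ$. The theory of $\QQ_p$ is model-complete, so $V$ would be excludable. But a conic over $\QQ_p$ without rational points has a function field that is not formally $p$-adic. It would therefore map to $V$, and $V$ would not be arithmetically pure.
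\end{remark}

\begin{thebibliography}{GHMS05}

\bibitem[Ami55]{Ami}
S.~A. Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem[Ben18]{Ben}
O.~Benoist, \emph{Sums of three squares and Noether--Lefschetz loci}, Compos. Math. \textbf{154} (2018), 1048--1065.

\bibitem[Bog77]{Bog}
F.~A. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[BJK19]{vBJK}
R.~van Bommel, A.~Javanpeykar, and L.~Kamenova, \emph{Boundedness in families with applications to arithmetic hyperbolicity}, arXiv:1907.11225.

\bibitem[CT93]{CT}
J.-L. Colliot-Th\'el\`ene, \emph{The Noether--Lefschetz theorem and sums of $4$ squares in the rational function field $\mathbb R(x,y)$}, Compositio Math. \textbf{86} (1993), 235--243.

\bibitem[Deb01]{Deb}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

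\bibitem[Fak03]{Fak}
N.~Fakhruddin, \emph{Restriction of sections of abelian schemes}, arXiv:math/0310405.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FK91]{FK}
G.~Frey and E.~Kani, \emph{Curves of genus $2$ covering elliptic curves and an arithmetical application}, Arithmetic algebraic geometry (Texel, 1989), Birkh\"auser, 1991, 153--176.

\bibitem[GHMS05]{GHMS}
T.~Graber, J.~Harris, B.~Mazur, and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

\bibitem[JY23]{JY}
W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem[Kaw81]{Kaw}
Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Kol96]{Kol}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

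\bibitem[Mil86]{Mil}
J.~S. Milne, \emph{Abelian varieties}, Arithmetic geometry (Storrs, 1984), Springer, 1986, 103--150.

\bibitem[Put12]{Put}
A.~Putman, \emph{The Picard group of the moduli space of curves with level structures}, Duke Math. J. \textbf{161} (2012), 623--674.

\bibitem[Qu18]{Qu}
S.~Qu, \emph{Pseudo-N\'eron model and restriction of sections}, with an appendix by J.~M. Starr, arXiv:1812.00337.

\bibitem[SZ14]{SZ}
A.~N. Skorobogatov and Yu.~G. Zarhin, \emph{The Brauer group and the Brauer--Manin set of products of varieties}, J. Eur. Math. Soc. \textbf{16} (2014), 749--769.

\bibitem[SY24]{SY}
M.~Szachniewicz and J.~Ye, \emph{Hyperbolicity and model-complete fields}, arXiv:2403.15300.

\bibitem[Yam15]{Yam}
K.~Yamanoi, \emph{Holomorphic curves in algebraic varieties of maximal Albanese dimension}, Internat. J. Math. \textbf{26} (2015), 1541006.

\bibitem[Ye26]{Ye}
J.~Ye, \emph{The regular inverse Galois problem over fields avoiding a curve}, arXiv:2610.19689.

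\end{thebibliography}

\end{document}
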